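\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Edge-first Melting of Coulomb-interacting Classical Particles in Large Two-dimensional Irregular Confinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The melting of $N$ classical charges with $1/r$ repulsion in an irregular two-dimensional quartic trap is analyzed rigorously for $N\to\infty$. The state of a microscopic patch is shown to be controlled by the local coupling $\Gamma$. At weak coupling a large patch is rich in disclinations. At strong coupling it has sixfold bond-orientational order around almost every particle, and the probability that it is molten lies between two Arrhenius factors $e^{-C\Gamma}$ and $e^{-c\Gamma}$. Consequently the crossover does not sharpen as the cluster grows. At every small reduced temperature $\tau\propto T/N^{3/10}$, a locally ordered core is surrounded by a molten shell of relative thickness $\tau^4$, and the molten fraction is of exact order $\tau^6$. These exponents are the same for every shape of the trap. The upper bounds use the recently announced universal optimality of the triangular lattice.
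\end{abstract}

\maketitle

\section{Introduction}

A macroscopic crystal melts at a definite temperature, whereas a trapped cluster of charges loses its order over a range of temperatures. Such clusters are formed by electrons on helium, by ions and by dust grains in plasmas. Their melting has long been studied by simulation \cite{BP}.

Bhattacharya and Ghosal \cite{BG} simulated up to $151$ charges in an irregular quartic trap. They found a cold state with bond-orientational order, which disappears through the multiplication of disclinations. The width of this crossover was comparable to its temperature. That temperature hardly depended on $N$, and the onset of melting showed no preference for the edge. Later simulations treated larger clusters, other traps and dynamics \cite{follow}. In circular traps, different regions were found to melt at different temperatures \cite{Kong}, and the nonuniform density is known to induce defects even at $T=0$ \cite{geom}. It is natural to guess that each region behaves like a bulk system of the same density. This guess is a heuristic, and the bulk phase diagram is itself known only from simulation and approximate theory.

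Rigorous work has proceeded along two lines. At positive temperature, Lebl\'e and Serfaty \cite{LS} characterized the averaged microscopic statistics by a variational principle. Peilen and Serfaty \cite{PS} bounded the energy and particle number in microscopic boxes. These results do not say whether a box is ordered. At zero temperature, the Cohn--Kumar conjecture \cite{CK} on the optimality of the triangular lattice was proved in a 2026 preprint \cite{OAI}, and uniqueness was then addressed in Ref.~\cite{FP}. Muratov and Simon \cite{MS} announced an independent proof of crystallization for the $1/r$ interaction on a torus. They also bound the number of defects by the excess energy, for configurations with a minimal separation. These results do not concern the Gibbs state.

Several questions thus remain open. Does local order survive at a positive temperature as $N\to\infty$? Does the crossover become sharp? Where does melting begin, and how does the molten fraction grow? We answer these questions for all quartic traps, including those of Ref.~\cite{BG}. The main step is an exponential bound on the probability that a microscopic patch is disordered. To our knowledge no such bound was available for this interaction. A bound on the mean energy cannot replace it: the thermal energy would allow a probability of order $1/\Gamma$, whereas our melting law needs a decay faster than $\Gamma^{-6}$.

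\section{Model, Parameters and Method}\label{sec:model}

The particles are distributed with the weight $e^{-H/T}$, where
\begin{equation}
H=\sum_{i<j}g(x_i-x_j)+a\sum_iV(x_i),\qquad g(x)=1/|x|,\quad x_i\in\mathbb R^2 .
\end{equation}
The trap $V$ is homogeneous of degree four, and is smooth and positive away from the origin. No symmetry or convexity is assumed. Ref.~\cite{BG} uses
\[
V(x,y)=x^4/b+by^4-2\lambda x^2y^2+\gamma(x-y)xy\,r ,
\]
with $r^2=x^2+y^2$, $b=\pi/4$, $0\le\lambda\le0.635$ and $0\le\gamma\le0.2$. This trap is positive. The first three terms total at least $(1-\lambda)r^4/(b+1/b)>0.17r^4$, and the last has modulus at most $\gamma r^4/\sqrt2<0.15r^4$.

Write $\langle\nu,\nu'\rangle=\iint g(x-y)\,d\nu(x)\,d\nu'(y)$. Let $\rho$ be the probability density minimizing $\frac12\langle\rho,\rho\rangle+\int V\rho$, and put $u=g*\rho$. There is a constant $\mu>0$ such that $u+V\ge\mu$, with equality on a compact set $S$ that contains the support of $\rho$. Let $d(\xi)$ be the distance from $\xi\in S$ to $\partial S$.

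The cluster has size $\ell=(N/a)^{1/5}$, and its mean-field density at $\ell\xi$ is $N\rho(\xi)/\ell^2$. We define the reduced temperature and the local coupling by
\begin{equation}
\tau=\frac{T}{a^{1/5}N^{3/10}},\qquad
\Gamma(\xi)=\frac{\sqrt{\pi N\rho(\xi)}}{\ell\,T}=\frac{\sqrt{\pi\rho(\xi)}}{\tau}.
\end{equation}
The limit $N\to\infty$ is taken at fixed $\tau$.

Near $\ell\xi$ we measure lengths in the unit $\ell/\sqrt{N\rho(\xi)}$, which makes the local density one. The \emph{patch} at $\xi$ is the disc of radius $R$, in this unit, centered at $\ell\xi$. Let $\Lambda$ be the triangular lattice of density one, with spacing $r_0=(4/3)^{1/4}$.

As in Ref.~\cite{BG}, a \emph{disclination} is a particle whose Voronoi cell is not a hexagon. We call a particle \emph{regular} if exactly six others lie within distance $3r_0/2$, and these lie within $\delta$ of the six vertices of a regular hexagon of radius $r_0$ centered on it. We fix $\delta>0$ small. A regular particle then has a hexagonal cell, and its bond-orientational parameter satisfies $|\psi_6|\ge1-O(\delta)$.

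Let $p_*$ be the fraction of disclinations in an ideal gas. Its numerical value is about $0.7$ \cite{HM}, but we use only $p_*>0$. Fix $\varepsilon\in(0,p_*)$. A patch is \emph{molten} if it contains at least $\varepsilon\pi R^2$ disclinations. It is \emph{disordered} if it contains at least $\varepsilon\pi R^2$ particles that are not regular. Every molten patch is disordered. We study
\[
p^-(\xi)=\liminf_{N\to\infty}\PP(\text{patch at $\xi$ is molten}),\qquad
p^+(\xi)=\limsup_{N\to\infty}\PP(\text{patch at $\xi$ is disordered}).
\]

Our method is to move particles and compare Gibbs weights. Apart from textbook facts, it uses two cited results.

\medskip\noindent\textbf{(U)} \emph{Universal optimality} \cite{OAI}. For every periodic configuration of density one and every $\alpha>0$, the mean over particles $x$ of $\sum_{y\ne x}e^{-\alpha|x-y|^2}$ is at least $G_\Lambda(\alpha)=\sum_{v\in\Lambda\setminus\{0\}}e^{-\alpha|v|^2}$.

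\medskip\noindent\textbf{(O)} \emph{Regularity for the thin obstacle problem} \cite{CSS,GP,PS}. The potential $u$ is $C^{1,1/2}$ and $\rho$ is continuous. At a point $x_0\ne0$ of $\partial S$ there are two alternatives. In the first, $S$ is bounded by a $C^1$ curve near $x_0$, and there $\rho$ lies between two positive multiples of $d^{1/2}$. In the second, $\rho(x)=o(|x-x_0|)$.
\medskip

The second alternative covers all points of frequency at least two. There the quadratic blow-ups are harmonic polynomials, possibly zero, that are even across the plane and so carry no charge.

Statement (U) comes from a preprint that Ref.~\cite{MS} describes as not yet independently verified. It enters only through Lemma~\ref{lem:cost}, and hence only the upper bounds on disorder below. The lower bounds do not depend on it.

\section{Results}\label{sec:res}

We begin with the state of a single patch.

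\begin{theorem}\label{th:local}
There are numbers $0<\Gamma_1<\Gamma_2$ and $R_0$, depending only on $\varepsilon$ and $\delta$, such that the following holds for every trap, every $\tau>0$ and every interior point $\xi$ of $S$.

(i) If $\Gamma=\Gamma(\xi)\ge\Gamma_2$ and $R\ge R_0$, then
\begin{equation}\label{eq:arr}
\exp(-\Gamma R^3)\le p^-(\xi)\le p^+(\xi)\le\exp\!\big(-\tfrac12\Gamma R^{1/10}\big).
\end{equation}

(ii) For each $\Gamma_0>0$, $p^-(\xi)\to1$ as $R\to\infty$, uniformly for $\Gamma_0\le\Gamma(\xi)\le\Gamma_1$.
\end{theorem}

Thus molten patches of a fixed size are thermally activated, with an activation energy comparable to the local Coulomb energy. The proof is given in Sec.~\ref{sec:mech}.

To pass to the whole cluster we need the density near its edge. A square-root edge is known for generic traps \cite{CF}, but genericity says nothing about a given trap. Homogeneity settles the matter. The argument compares clusters of different total charge, an idea used in Refs.~\cite{BR,CF}.

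\begin{lemma}\label{lem:edge}
For every trap of Sec.~\ref{sec:model}, $S$ has a $C^1$ boundary, and $c\,d^{1/2}\le\rho\le C\,d^{1/2}$ on $S$ for some $c,C>0$.
\end{lemma}

\pf For $0<s<1$ put $\rho_s(x)=s^{3/5}\rho(s^{-1/5}x)$ and $u_s=g*\rho_s$. By homogeneity $u_s+V\ge s^{4/5}\mu$, with equality on $s^{1/5}S$. Consider
\[
h=u_s-u+(1-s^{4/5})\mu .
\]
On $S$ we have $h=u_s+V-s^{4/5}\mu\ge0$. By the domination principle \cite{Landkof}, $h\ge0$ everywhere. On $s^{1/5}S$ we have $h=\mu-V-u\le0$, so $h$ vanishes there.

Since $u_s(y)=s\int\rho(x)|y-s^{1/5}x|^{-1}dx$, we have $|u-u_s|\le C(1-s)/|y|$ for large $|y|$. Hence $h\ge c(1-s)$ outside a fixed disc. For $x\in s^{1/5}S$ it follows that
\[
2\pi(\rho-\rho_s)(x)=-(-\Delta)^{1/2}h(x)=\frac1{2\pi}\int\frac{h(y)}{|x-y|^3}\,dy\ge c(1-s).
\]
Therefore $\rho(s^{1/5}x_0)\ge c(1-s)$ for every $x_0\in S$. This shows that $\rho$ is positive at the origin and throughout the interior of $S$. It also excludes the second alternative of (O) at every boundary point. The lemma follows by compactness. \eop

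We define the molten fraction of the cluster by
\[
\mathcal F_N=\int\rho(\xi)\,\mathbf 1[\text{patch at $\xi$ is molten}]\,d\xi .
\]
Let $\mathcal F_N'$ be the same integral for disordered patches.

\begin{theorem}\label{th:main}
There are positive $c,C,\tau_0,R_1$, depending only on $V,\varepsilon,\delta$, such that for $\tau\le\tau_0$ and $R\ge R_1$,
\begin{equation}\label{eq:six}
c\,\tau^6\le\liminf_{N\to\infty}\EE\,\mathcal F_N\le\limsup_{N\to\infty}\EE\,\mathcal F_N'\le C\,\tau^6 .
\end{equation}
For $K\ge C$, the points with $d>K\tau^4$ contribute at most $C\tau^6\exp(-cK^{1/4})$ to the upper limit. Moreover, for every $\tau>0$ and as $R\to\infty$, $p^-\to1$ where $0<d<c\tau^4$, and $p^+\to0$ where $d>C\tau^4$.
\end{theorem}

\pf By Lemma~\ref{lem:edge}, $\Gamma$ lies between two multiples of $d^{1/4}/\tau$. Theorem~\ref{th:local} then gives the last assertion.

The set $\{d<s\}$ has area at most $Cs$, and at least $cs$ for small $s$. The $\rho$-mass of $\{\Gamma\le t\}$ is therefore at most $C(t\tau)^6$, and at least $c(t\tau)^6$ when $t\tau$ is small.

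For the lower bound, choose $\Gamma_0$ so small that $\{\Gamma_0\le\Gamma\le\Gamma_1\}$ has mass at least $c\tau^6$. For $R\ge R_1$ we have $p^-\ge1/2$ on this set. Fatou's lemma gives the first inequality in (\ref{eq:six}).

For the upper bound, $\{\Gamma<\Gamma_2\}$ has mass at most $C\tau^6$. By (\ref{eq:arr}), the shell $2^j\le\Gamma<2^{j+1}$, intersected with $\{\Gamma\ge\Gamma_2\}$, contributes at most $C2^{6j}\tau^6\exp(-2^{j-1})$. Summing over $j$ and using the reverse Fatou lemma gives the last inequality. Summing only over shells with $2^j\ge cK^{1/4}$ gives the bound on the contribution of $\{d>K\tau^4\}$. \eop

Theorem~\ref{th:main} determines the character of the crossover. The molten fraction stays strictly between $0$ and $1$ on a whole interval $0<\tau<\tau_*$, so it does not tend to a step function. For large $\tau$ the shell $d<c\tau^4$ covers all of $S$, and the entire cluster is molten. The crossover thus occurs on the scale $T_X\sim a^{1/5}N^{3/10}$, and its width is of the same order for arbitrarily large $N$. Finally, disclination-rich patches and patches that have lost their local sixfold order occupy fractions of the same order $\tau^6$.

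\section{Mechanism for the Crossover}\label{sec:mech}

Why does a patch respond only to its own coupling, although it interacts with the whole cluster? We first show that the electrostatic potential is nearly constant around the patch. This allows us to replace its particles by a crystal or by an ideal gas, at a cost that is negligible compared with its area. Comparing the Gibbs weights then proves Theorem~\ref{th:local}.

Fix $\xi$ and $\tau$, put the origin at $\ell\xi$, and use the local unit of length. Let $B_r$ be the disc of radius $r$ about the origin. The Gibbs weight becomes $e^{-\beta H}$ with $\beta=\Gamma/\sqrt\pi$, where, up to a constant,
\[
H=\sum_{i<j}g(x_i-x_j)-\sum_i(g*n)(x_i)+\sum_i\zeta(x_i).
\]
Here, with $L=\sqrt{N\rho(\xi)}$,
\[
n(x)=\frac{\rho(\xi+x/L)}{\rho(\xi)},\qquad \zeta(x)=\frac NL\,(u+V-\mu)(\xi+x/L).
\]
The density $n$ has mass $N$ and tends to $1$ uniformly on bounded sets. The function $\zeta$ is nonnegative and vanishes where $n>0$. We choose $D$, a fixed multiple of $\sqrt N$, so that $\frac12\le n\le2$ on $B_{10D}$.

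We assume $\beta\ge\beta_0$ for a given $\beta_0>0$, and let $N\to\infty$ before $R\to\infty$. Constants $c,C$ and errors $o(R^2)$ depend only on $\beta_0$, and on $\varepsilon,\delta$ where these occur. Constants $C_*$ may depend on anything except $N$. The symbol $o_N(1)$ denotes an error that vanishes as $N\to\infty$. For example, $\int e^{-\beta\zeta}\le C_*N$.

\medskip\noindent\emph{The potential around a patch.} Let $\nu=\sum_i\delta_{x_i}-n$ and $U=g*\nu$. We regard the plane as $\{z=0\}$ in three dimensions. For $z>0$ put
\[
g_z(x)=(|x|^2+z^2)^{-1/2},\qquad P_z(x)=\frac{z}{2\pi(|x|^2+z^2)^{3/2}} .
\]
Then $g_z=g*P_z$, $P_z*P_{z'}=P_{z+z'}$, $\partial_zg_z=-2\pi P_z$ and $\int(g-g_z)=2\pi z$. The potential at $(x,z)$ is $\Phi(x,z)=(g_{|z|}*\nu)(x)$. Let $\Psi$ be the potential obtained when each point charge is spread over the unit sphere around it. This replaces its potential by $\tilde g=\min(1,1/\text{distance})$. Note that $\Psi=\Phi$ for $|z|\ge1$.

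\begin{proposition}\label{prop}
Let $M=CR^{1/10}$ with $C$ large. With probability at least $1-C\exp(-\beta R^{1/10})-o_N(1)$, the following event $\mathcal E$ occurs. Every unit square meeting $B_{10R}$ contains at most $M$ particles, and there is a number $A$ such that $|\Psi-A|\le M$ in the three-dimensional ball of radius $10R$.
\end{proposition}

The proof averages over the position of one particle, following Thoma \cite{Thoma}. It also uses the maximum principle, as in the ground-state separation arguments that go back to Lieb \cite{sep}. Related moment bounds for the three-dimensional Coulomb gas appear in Ref.~\cite{CH}.

\medskip\pf \emph{Step 1: a global bound.} Up to a constant, $H=F+\sum_i\zeta(x_i)$ with $F=\frac12\iint_{x\ne y}g\,d\nu\,d\nu$. Since $g\ge g_1$,
\[
F\ge\tfrac12\iint g_1\,d\nu\,d\nu-\big(\tfrac12+2\pi\|n\|_\infty\big)N .
\]
For independent particles with density $n/N$, the mean of $F$ is negative. Jensen's inequality therefore bounds the partition function below by $(N/\|n\|_\infty)^N$. Together with $\int e^{-\beta\zeta}\le C_*N$, this shows that the event $\mathcal G=\{\iint g_1\,d\nu\,d\nu\le C_*N\}$ has probability at least $1-e^{-N}$. On $\mathcal G$, the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle$ gives
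\begin{equation}\label{eq:high}
|\Phi(x,z)|=|\langle P_{1/2}*\nu,P_{z-1/2}(\cdot-x)\rangle|\le C_*\sqrt{N/z}\qquad(z\ge1).
\end{equation}

Let $m$ be the probability density on $B_D$ obtained by restricting $P_1$ and adding a constant. Then $m\le\min(1,CP_1)$, and $e=m-P_1$ satisfies $|e|\le C(D+|x|)^{-3}$. Split $U=g_1*\nu+(g-g_1)*\nu$. On $\mathcal G$, the first part contributes at most $C_*\sqrt N\langle e,e\rangle^{1/2}\le C_*N^{1/2}D^{-3/2}$ to $|U*e|$. The second contributes at most $4\pi N\|e\|_\infty$. Hence, uniformly in the plane,
\begin{equation}\label{eq:trunc}
U*m=\Phi(\cdot,1)+o_N(1).
\end{equation}

\emph{Step 2: crowding.} Let $h_i(x)=\sum_{j\ne i}g(x-x_j)-(g*n)(x)+\zeta(x)$, and let $n_1$ be the one-particle density of the Gibbs state. Given the other particles, $x_i$ has density proportional to $e^{-\beta h_i}$. For every $Q\ge0$ it follows that
\begin{equation}\label{eq:swap}
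\EE\sum_i\int Q(x_i,y)\,e^{\beta[h_i(x_i)-h_i(y)]}dy=\iint Q(x,y)\,n_1(y)\,dx\,dy .
\end{equation}
Write $U_i=h_i(x_i)$. Let $\mathcal N_i$ be the number of particles within distance $3$ of $x_i$, including $x_i$. For $x_i\in B_{9D}$, on $\mathcal G$, Eq.~(\ref{eq:trunc}) gives
\[
U_i-(h_i*m)(x_i)\ge U_i-\Phi(x_i,1)-o_N(1)\ge\sum_{j\ne i}(g-g_1)(x_i-x_j)-C\ge c\mathcal N_i-C .
\]
Take $Q(x,y)=f(x)m(y-x)$ with $f\ge0$ supported in $B_{9D}$, and put $\bar n=P_1*n_1$. Jensen's inequality yields
\begin{equation}\label{eq:crowd}
\EE\Big[\mathbf 1_{\mathcal G}\sum_if(x_i)\,e^{\beta(c\mathcal N_i-C)}\Big]\le C\int f\,\bar n .
\end{equation}

For $y\in B_{8D}$ we now estimate $\bar n(y)=\EE\sum_iP_1(x_i-y)$. Particles outside $B_{9D}$ and the complement of $\mathcal G$ contribute $o_N(1)$. Particles with $\mathcal N_i\le k_0$ contribute at most $Ck_0$. For the others, apply (\ref{eq:crowd}) with $f=P_1(\cdot-y)\mathbf 1_{B_{9D}}$ and use $P_2\le2P_1$. Their contribution is at most $Ce^{\beta(C-ck_0)}\bar n(y)$, which is at most $\bar n(y)/2$ for a suitable constant $k_0$. Thus $\bar n\le C$ on $B_{8D}$. In particular, unit squares there have bounded mean occupation.

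\emph{Step 3: the potential at the particles.} Put $t=R^{1/10}$ and $\omega(x)=3\beta_0^{-1}\log(2+|x|)$, so that $e^{-\beta\omega}\le(2+|x|)^{-3}$. Apply (\ref{eq:crowd}) with $f=e^{-\beta\omega}\mathbf 1_{B_{8D}}$. Apply (\ref{eq:swap}) with $Q(x,y)=f(x)f(y)$, noting that $h_i\le U$ on $B_{8D}$. Both right-hand sides are bounded. By Markov's inequality, outside an event of probability $Ce^{-\beta t}+e^{-N}$, the event $\mathcal G$ holds and every $x_i\in B_{8D}$ satisfies
\begin{equation}\label{eq:good}
\mathcal N_i\le C(t+\omega(x_i)),\qquad
\int_{B_{8D}}e^{\beta[U_i-U(y)-\omega(x_i)-\omega(y)]}dy\le e^{\beta t}.
\end{equation}
The first bound gives the claim about unit squares. The rest of the proof is deterministic.

In the second bound, insert the weight $m(\cdot-y)\le1$ with $y\in B_{7D}$. Then use Jensen's inequality, Eq.~(\ref{eq:trunc}) and $\omega*m\le\omega+C$. With $A=\inf_{y\in B_{7D}}[\Phi(y,1)+\omega(y)]$ we obtain
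\begin{equation}\label{eq:Ui}
U_i\le A+\omega(x_i)+Ct\qquad(x_i\in B_{8D}).
\end{equation}
The definition of $A$ also gives, for $y\in B_{7D}$ and $|z|\le1$,
\begin{equation}\label{eq:low}
\Psi(y,z)\ge\Phi(y,1)-C\ge A-\omega(y)-C .
\end{equation}

\emph{Step 4: the maximum principle.} We first need a rough bound on $\Psi$ above $B_{7D}$. Put $z_0=N^{1/3}$. For $|z|\ge z_0$ we use (\ref{eq:high}). For $|z|<z_0$, a particle at horizontal distance $r$ contributes between $0$ and $C\min\{(1+r)^{-1},z_0^2r^{-3}\}$ to $\Psi(x,z)-\Phi(x,z_0)$. By (\ref{eq:good}), the particles in $B_{8D}$ contribute at most $C_*z_0\log N$. The remaining particles contribute at most $CNz_0^2/D^3$, and the background at most $C_*z_0$ in modulus. Hence
\begin{equation}\label{eq:rough}
|\Psi(x,z)|+|A|\le C_*N^{1/3}\log N=o(D^{3/4})\qquad(x\in B_{7D}).
\end{equation}

Let $W(x,z)=c\,[P_{|z|}*(1+|\cdot|^2)^{3/8}](x)$. This function is Lipschitz, harmonic off the plane, and comparable to $(1+|x|+|z|)^{3/4}$. Choose $c$ so that $|\partial_zW|\le1$. Away from the unit spheres, $\Delta\Psi=4\pi n\,\delta(z)$. For $y\in B_{5D}$, the function $\Psi-W(\cdot-y)$ is therefore subharmonic away from the spheres, in the ball of radius $D$ about $y$. By (\ref{eq:rough}), its maximum over this ball is not attained within distance $4$ of the boundary. It is thus attained at a point $\mathbf x^*$ on the sphere around some particle $x_i$.

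As $W$ is Lipschitz, $\Psi\le\Psi(\mathbf x^*)+C$ in the ball of radius $2$ about $x_i$. The particles and background within distance $3$ of $x_i$ contribute at most $C\mathcal N_i$ to $|\Psi|$. The remaining part $\Psi_{\rm far}$ is harmonic in that ball. Apply Harnack's inequality to the nonnegative function $\Psi(\mathbf x^*)+C\mathcal N_i-\Psi_{\rm far}$. This gives
\[
\Psi(\mathbf x^*)\le\Psi(x_i,0)+C\mathcal N_i\le U_i+C\mathcal N_i .
\]
Using maximality, (\ref{eq:good}) and (\ref{eq:Ui}), we find for $|z|\le1$
\[
\Psi(y,z)\le A+C(t+\omega(x_i))-c|x_i-y|^{3/4}\le A+C(t+\omega(y)).
\]
The last step uses $\omega(x_i)\le\omega(y)+\omega(x_i-y)$. With (\ref{eq:low}), this proves $|\Psi-A|\le C(t+\omega)$ for $|z|\le1$ above $B_{5D}$.

Finally, consider the half-ball of radius $D$ in $\{z>1\}$ centered at $(0,1)$. On its boundary,
\[
|\Phi-A|\le C(t+P_{z-1}*\omega)+o_N(1)\,W .
\]
On the flat part this was just proved, and on the curved part it follows from (\ref{eq:rough}). The maximum principle extends the inequality to the interior. Within distance $10R$ of the origin its right side is at most $C(t+\log R)\le M$. The region $z<-1$ follows by symmetry. \eop

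\noindent\emph{Decoupling the patch from the cluster.} From now on $R$ is large. We may set $n=1$ on $B_{10R}$, since this changes $\Psi$ and the energy differences below by $o_N(1)$. We identify finite point sets with sums of unit charges.

Let $\Lambda_{\rm in}=\Lambda\cap B_R$, and let $k=\pi R^2+O(R)$ be its size. For $0<\eta\le1/10$, let $\theta$ be the density of a sum of two independent vectors. One is uniform on the Voronoi cell of $\Lambda$ at the origin, and the other is uniform on $B_\eta$. Put $\sigma=\Lambda_{\rm in}*\theta$. Since $\Lambda*\theta=1$, we have $0\le\sigma\le1$, with $\sigma=1$ on $B_{R-1}$ and $\sigma=0$ outside $B_{R+1}$. For $k$ points $Y$ define the patch energy
\begin{equation}\label{eq:J}
J(Y)=\sum_{i<j}g(y_i-y_j)-\langle Y,\sigma\rangle+\tfrac12\langle\sigma,\sigma\rangle\ \ge\ -7k .
\end{equation}
The inequality follows as in Step 1, because $g_1$ is positive definite and $\frac12+2\pi<7$. Split a configuration $X$ into the $k$ particles $X_{\rm in}$ nearest to the origin and the remainder $X_{\rm out}$.

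\begin{lemma}\label{lem:dec}
Let $X\in\mathcal E$ and $w=CM\log R$ with $C$ large. Then $X_{\rm in}\subset B_{R+w}$, and $X_{\rm out}$ avoids $B_{R-w}$. If $Y$ is a random $k$-tuple with mean density $\sigma$, then
\begin{equation}\label{eq:dec}
\EE_Y H(X_{\rm out}\cup Y)-H(X)\le\EE_Y J(Y)-J(X_{\rm in})+o(R^2).
\end{equation}
\end{lemma}

\pf For a Lipschitz function $f$ supported in $B_{2R}$, Gauss's theorem in the slab $0<z<R$ reads
\[
2\pi\int f\,d\nu=\int_0^R\!\!\int\nabla f\cdot\nabla_x\Phi\,dx\,dz-\int f\,\partial_z\Phi(x,R)\,dx .
\]
For $2\le z\le R$, interior estimates for harmonic functions give $|\nabla\Phi|\le CM/z$. In each unit cube with $z\le2$ we have $\int|\nabla\Phi|\le CM$. Indeed, there are $O(M)$ nearby charges, and the potential of the distant charges is harmonic and within $CM$ of $A$. Using also $\int|f|\le CR\int|\nabla f|$, we obtain
\begin{equation}\label{eq:gauss}
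\Big|\int f\,d\nu\Big|\le CM\log R\int\sup_{|y-x|\le2}|\nabla f(y)|\,dx .
\end{equation}
Radial cutoffs show that $B_r$ contains $\pi r^2+O(MR\log R)$ particles for $R/2\le r\le3R/2$. This proves the first assertion.

Put $\nu_{\rm in}=X_{\rm in}-\sigma$, $\nu_{\rm out}=\nu-\nu_{\rm in}$ and $\varphi=g*\nu_{\rm out}$. For $Y\subset B_{R+w}$,
\begin{equation}\label{eq:split}
H(X_{\rm out}\cup Y)=J(Y)+\int\varphi\,dY+\text{a term independent of }Y .
\end{equation}
It therefore suffices to prove $\langle\nu_{\rm in},\nu_{\rm out}\rangle\ge-o(R^2)$.

Let $\chi$ be a Lipschitz radial cutoff that equals $1$ on $B_{R-2w}$ and $0$ outside $B_{R-2w+1}$. Then $\nu_{\rm in}=\chi\nu+\nu'$. The measure $\nu'$ lives in a ring of width $3w$ and has total variation at most $CM$ per unit square. Apply (\ref{eq:gauss}) to $f=\chi\,\tilde g(\mathbf x-\cdot)$, and estimate the contribution of $\nu'$ directly. For every point $\mathbf x$ of space this gives
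\[
|\tilde g*\nu_{\rm in}(\mathbf x)|\le CM\log^2R+CMw\log R\le M',\qquad M'=CM^2\log^2R .
\]
Since $\tilde g*\nu=\Psi+O(1)$, the function $\tilde\varphi=\tilde g*\nu_{\rm out}$ satisfies
\begin{equation}\label{eq:phi}
|\tilde\varphi-A|\le CM'
\end{equation}
in the ball of radius $10R$. It is harmonic in the ball of radius $R-w-1$. Hence $|\nabla\tilde\varphi(x)|\le CM'/(R-w-1-|x|)$ there.

The measure $\nu_{\rm in}$ has total charge zero, so we may subtract $A$ from $\tilde\varphi$. Applying (\ref{eq:gauss}) to $f=\chi(\tilde\varphi-A)$ gives
\[
\Big|\int\tilde\varphi\,d\nu_{\rm in}\Big|\le CMM'R\log^2R+CM'MwR\le CM^4R\log^4R=o(R^2).
\]
The remaining kernel $g-\tilde g$ is nonnegative, has range $1$ and has integral $\pi$. Its only negative contributions couple a particle to the background across the ring. They total at most $CMwR=o(R^2)$. \eop

\noindent\emph{The energy cost of disorder.} Using $g(x)=\pi^{-1/2}\int_0^\infty e^{-\alpha|x|^2}\alpha^{-1/2}d\alpha$, we write the Madelung energy as
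\[
e_0=\frac1{\sqrt\pi}\int_0^\infty j_\Lambda(\alpha)\,\frac{d\alpha}{\sqrt\alpha},\qquad
j_\Lambda(\alpha)=\frac12\Big(G_\Lambda(\alpha)-\frac\pi\alpha\Big).
\]
Poisson summation gives $|j_\Lambda|\le C\min(1,1/\alpha)$. Thermal configurations lack the minimal separation assumed in Ref.~\cite{MS}, so we derive the rigidity we need from (U). The next lemma is an approximate counterpart of the uniqueness statements in Refs.~\cite{FP,MS}.

\begin{lemma}\label{lem:cost}
There is $\kappa>0$, independent of $\eta$, such that for large $R$ every $X\in\mathcal E$ with a disordered patch satisfies $J(X_{\rm in})\ge(e_0+\kappa)k$.
\end{lemma}

\pf Otherwise there is a sequence of such configurations with $R\to\infty$ and $J(X_{\rm in})/k\le e_0+o(1)$. Let $k\,j(\alpha)$ be the energy (\ref{eq:J}) of $X_{\rm in}$ with $g$ replaced by $e^{-\alpha|x|^2}$. Positive definiteness gives $j\ge-1/2$, and $\sigma\le1$ gives $j\ge-\pi/\alpha$. Only $o(k)$ points of $X_{\rm in}$ lie outside $B_{R-2w}$, and $w\to\infty$. For fixed $\alpha$, therefore,
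\[
j(\alpha)=\frac12\Big(G(\alpha)-\frac\pi\alpha\Big)+o(1),\qquad G(\alpha)=\frac1k\sum_{i\ne i'}e^{-\alpha|x_i-x_{i'}|^2},
\]
where the sum runs over $X_{\rm in}$.

Choose a period cell of $\Lambda$ that contains $B_{2R}$ and has area $O(R^2)$. In every cell, replace the copy of $\Lambda_{\rm in}$ by a copy of $X_{\rm in}$. The result is periodic and has density one. The Gaussian interaction of $X_{\rm in}$, or of $\Lambda_{\rm in}$, with all the other points is $o(k)$. Hence (U) gives $G(\alpha)\ge G_\Lambda(\alpha)-o(1)$.

The negative part of $j-j_\Lambda$ thus tends to zero pointwise, and it is at most $C\min(1,1/\alpha)$. By dominated convergence it tends to zero in $L^1(\alpha^{-1/2}d\alpha)$. The integral of $j-j_\Lambda$ is at most $o(1)$ by assumption. So $j-j_\Lambda\to0$ in this space, and along a subsequence $G\to G_\Lambda$ almost everywhere. By the continuity theorem for Laplace transforms \cite{Feller}, the distribution of pair distances per particle converges to that of $\Lambda$.

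Fix a small $s>0$. The number of ordered pairs at distance in $(r_0-s,r_0+s)$ is $(6+o(1))k$. Only $o(k)$ other pairs have distance at most $3r_0/2$.

Call a particle crowded if another lies within distance $r_0-s$, and let $Z=o(k)$ be the number of such ordered pairs. Partition the plane into squares of side $1/2$. The squared occupation numbers sum to at most $k+Z$. The squared numbers of crowded particles sum to at most $3Z$. By Cauchy--Schwarz, only $O(\sqrt{Z(k+Z)})=o(k)$ pairs at distance at most $3r_0/2$ involve a crowded particle.

A particle has at most six uncrowded neighbors at distance in $(r_0-s,r_0+s)$, because their directions differ by at least $\pi/3-O(s)$. The mean number of these neighbors tends to six. Hence all but $o(k)$ particles have exactly six of them, and no other particle within $3r_0/2$. These six form a regular hexagon up to $O(s)$.

Taking $s$ small compared with $\delta$, all but $o(k)$ particles are regular in $X_{\rm in}$. Those in $B_{R-2w}$ remain regular in $X$. This contradicts the disorder of the patch. \eop

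\noindent\emph{Comparing Gibbs weights.} The last tool is a Peierls-type inequality. Write $\Omega=(B_{R+w})^k$, and let $|\cdot|$ denote Lebesgue measure on $\Omega$.

\begin{lemma}\label{lem:rep}
Let $\mathcal A\subset\mathcal E$ and $\mathcal B$ be events invariant under relabeling, let $\mathcal X\subset\Omega$ be a symmetric set, and let $q$ be a probability density on $\Omega$. Suppose that every $X\in\mathcal A$ satisfies the following: $X_{\rm in}\in\mathcal X$; $X_{\rm out}\cup Y\in\mathcal B$ whenever $q(Y)>0$; and $\int H(X_{\rm out}\cup Y)q(Y)dY\le H(X)+\Delta$. Then
\[
\PP(\mathcal A)\le e^{\beta\Delta+o(R^2)}\,\|q\|_\infty\,|\mathcal X|\;\PP(\mathcal B).
\]
\end{lemma}

\pf For $X\in\mathcal E$, at most $K=\lceil CMwR\rceil$ particles of $X_{\rm out}$ lie in $B_{R+w}$. Let $\mathcal B'$ be the part of $\mathcal B$ with at most $k+K$ particles in $B_{R+w}$. For $X\in\mathcal A$, Jensen's inequality gives
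\[
e^{-\beta H(X)}\le e^{\beta\Delta}\|q\|_\infty\int_\Omega\mathbf 1_{\mathcal B'}(X_{\rm out}\cup Y)\,e^{-\beta H(X_{\rm out}\cup Y)}dY .
\]
Sum over the set of labels carried by $X_{\rm in}$, and integrate over $X_{\rm in}\in\mathcal X$ and over $X_{\rm out}$. The first integration gives the factor $|\mathcal X|$. Each configuration in $\mathcal B'$ is counted at most once for each choice of $k$ of its particles in $B_{R+w}$. There are at most $(k+K)^K=e^{o(R^2)}$ such choices. \eop

\noindent\emph{Proof of the upper bound in Theorem~\ref{th:local}(i).} Take $\beta_0=1$. We replace the patch by a crystal with a random shift, a device familiar from Ref.~\cite{LLS}. To form $Y$, shift $\Lambda_{\rm in}$ by a uniform vector in the Voronoi cell. Then displace each point independently and uniformly in $B_\eta$, and label the points at random. The mean density is $\sigma$, and $\|q\|_\infty\le(\pi\eta^2)^{-k}/k!$.

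The displacements have mean zero, so they change the mean pair energy by $O(\eta^2k)$. Therefore
\[
\EE J(Y)=\tfrac12\sum_{v,v'\in\Lambda_{\rm in}}g^\sharp(v-v')+O(\eta^2k),\qquad
g^\sharp(v)=g(v)\mathbf 1_{v\ne0}-(g*\theta*\theta)(v).
\]
Since $\theta$ is even, $g^\sharp(v)=O((1+|v|)^{-3})$. The Gaussian decomposition of $g$ and the identity $\Lambda*\theta=1$ give $\sum_{v\in\Lambda}g^\sharp(v)=2e_0$. Hence $\EE J(Y)=(e_0+O(\eta^2))k+o(R^2)$.

Let $\mathcal A$ be the part of $\mathcal E$ on which the patch is disordered. Fix $\eta$ small in terms of $\kappa$. Lemmas~\ref{lem:dec} and \ref{lem:cost} then allow $\Delta=-\kappa k/2$. Apply Lemma~\ref{lem:rep} with $\mathcal X=\Omega$ and $\mathcal B$ the whole space. Since $|\Omega|/k!\le C^k$, we get
\[
\PP(\mathcal A)\le\exp(-\beta\kappa k/2+Ck)\le e^{-c\beta R^2}
\]
once $\Gamma$ exceeds a constant $\Gamma_2$. Proposition~\ref{prop} now gives $p^+\le e^{-c\beta R^2}+C\exp(-\beta R^{1/10})$. As $\beta=\Gamma/\sqrt\pi$ and $\sqrt\pi<2$, the stated bound follows for large $R$. \eop

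\noindent\emph{Proof of Theorem~\ref{th:local}(ii).} Take $\beta_0=\Gamma_0/\sqrt\pi$. Tile the plane by squares of a fixed side $s$. Call a disclination \emph{certified} if its Voronoi cell is bounded and all its Delaunay circumdiscs lie in one tile contained in $B_{R-w}$. Its cell then depends only on the particles in that tile.

For a Poisson process of density one, the certified counts of different tiles are independent and identically distributed. Their mean divided by $s^2$ tends to $p_*$ as $s\to\infty$. Fix $s$ so that this ratio exceeds $\varepsilon$.

Let $\mathcal X\subset\Omega$ consist of the configurations with fewer than $\varepsilon\pi R^2$ certified disclinations. By Chernoff's bound, the Poisson probability of having so few is at most $e^{-2c_1R^2}$, where $c_1>0$ depends only on $\varepsilon$. This probability is at least $e^{-\pi(R+w)^2}|\mathcal X|/k!$. Stirling's formula therefore gives
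\begin{equation}\label{eq:vol}
|\mathcal X|\le k^ke^{-c_1R^2}.
\end{equation}

Let $\mathcal A$ be the part of $\mathcal E$ on which the patch is not molten. Then $X_{\rm in}\in\mathcal X$ on $\mathcal A$. Let $Y$ consist of independent points with density $\sigma/k$. Then $\|q\|_\infty\le k^{-k}$ and $\EE J(Y)=-\langle\sigma,\sigma\rangle/2k\le0$. By (\ref{eq:J}) and (\ref{eq:dec}) we may take $\Delta=7k+o(R^2)$. For $\beta\le c_1/(8\pi)$, Lemma~\ref{lem:rep} yields
\[
\PP(\mathcal A)\le\exp\big(7\beta k-c_1R^2+o(R^2)\big)\to0 .
\]
Together with Proposition~\ref{prop}, this proves (ii) with $\Gamma_1=c_1/(8\sqrt\pi)$. \eop

\noindent\emph{Proof of the lower bound in Theorem~\ref{th:local}(i).} Take $\beta_0=1$. Let $q$ be the law of the independent points above, conditioned to avoid $\mathcal X$. By (\ref{eq:vol}), $q$ is at most twice the unconditioned density. Whenever $q(Y)>0$, the patch of $X_{\rm out}\cup Y$ is molten.

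Put $\Theta(Y)=J(Y)+\int(\varphi-A)\,dY$. On $B_{R+w}$ we have $\varphi\ge\tilde\varphi-\pi$. So (\ref{eq:J}) and (\ref{eq:phi}) give $\Theta\ge-CM'R^2$ on all of $\Omega$. The unconditioned mean of $\Theta$ is at most $\int(\varphi-A)\sigma\le CM'R^2$. It follows that its mean under $q$ is also at most $CM'R^2$. By (\ref{eq:split}) we may take $\Delta=CM'R^2=o(R^3)$.

Apply Lemma~\ref{lem:rep} with $\mathcal A=\mathcal E$, with $\Omega$ in the role of $\mathcal X$, and with $\mathcal B$ the event that the patch is molten. We have $\PP(\mathcal E)\ge1/2$ and $\|q\|_\infty|\Omega|=e^{o(R^2)}$. Hence $p^-\ge\exp(-\Gamma R^3)$ for large $R$. \eop

\section{Discussion}

Two observations of Ref.~\cite{BG} hold for arbitrarily large clusters. The cold cluster has local sixfold order, and this order gives way to a disclination-rich state through a broad crossover. Two other observations do not extend to large $N$. The temperature scale grows as $N^{3/10}$, and at low temperature the molten patches concentrate at the edge. There is no conflict with the simulations, since our limit requires the shell to be many particle spacings thick.

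The exponents have a simple origin. The density vanishes as $d^{1/2}$, so the coupling vanishes as $d^{1/4}$. The weakly coupled shell has thickness $\tau^4$ and mass $\tau^6$. The Arrhenius bound shows that the much larger core adds no more than this. The irregularity of the trap enters only through the constants. The proof of Theorem~\ref{th:local} uses only the continuity of the compactly supported density and the growth of the trap. The same laws therefore hold in a circular harmonic trap, which also has a square-root edge, with $\tau\propto T/N^{1/6}$.

Our results have limits. The thresholds $\Gamma_1$ and $\Gamma_2$ are not computed, and we do not describe the state between them. The powers of $R$ in (\ref{eq:arr}) are not optimized. The $\tau^6$ law counts patches with a positive density of defects, and it does not count isolated dislocations or dilute grain boundaries. For the same reason, we do not prove that the lattice orientation is coherent across the core.

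In conclusion, a large Coulomb cluster in an irregular trap melts from its edge inward. A molten shell exists at every positive reduced temperature, and its share of the cluster initially grows as the sixth power of that temperature.

\begin{thebibliography}{99}
\bibitem{BP} V. M. Bedanov and F. M. Peeters, Phys. Rev. B \textbf{49}, 2667 (1994).
\bibitem{BG} D. Bhattacharya and A. Ghosal, arXiv:1302.4575.
\bibitem{follow} D. Bhattacharya, A. V. Filinov, A. Ghosal and M. Bonitz, arXiv:1505.04044; B. Ash, J. Chakrabarti and A. Ghosal, arXiv:1701.02338.
\bibitem{Kong} M. Kong, B. Partoens and F. M. Peeters, arXiv:cond-mat/0207703.
\bibitem{geom} A. A. Koulakov and B. I. Shklovskii, arXiv:cond-mat/9707204; A. Mughal and M. A. Moore, arXiv:cond-mat/0702652.
\bibitem{LS} T. Lebl\'e and S. Serfaty, Invent. Math. \textbf{210}, 645 (2017).
\bibitem{PS} L. Peilen and S. Serfaty, with an appendix by X. Ros-Oton, arXiv:2511.18623.
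\bibitem{CK} H. Cohn and A. Kumar, J. Amer. Math. Soc. \textbf{20}, 99 (2007).
\bibitem{OAI} OpenAI, \emph{Universal optimality of the triangular lattice}, preprint (September 2026), github.com/openai/math.
\bibitem{FP} M. Faulhuber and P. Petersen, arXiv:2611.06278.
\bibitem{MS} C. B. Muratov and T. M. Simon, arXiv:2612.00414.
\bibitem{HM} A. L. Hinde and R. E. Miles, J. Stat. Comput. Simul. \textbf{10}, 205 (1980).
\bibitem{CSS} L. Caffarelli, S. Salsa and L. Silvestre, Invent. Math. \textbf{171}, 425 (2008).
\bibitem{GP} N. Garofalo and A. Petrosyan, Invent. Math. \textbf{177}, 415 (2009); for a survey see X. Fern\'andez-Real, arXiv:2011.03299.
\bibitem{CF} G. Colombo and A. Figalli, arXiv:2412.15825.
\bibitem{BR} V. S. Buyarov and E. A. Rakhmanov, Sb. Math. \textbf{190}, 791 (1999).
\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory} (Springer, 1972).
\bibitem{Thoma} E. Thoma, arXiv:2210.05902 and arXiv:2501.02733.
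\bibitem{sep} M. Petrache and S. Serfaty, J. Inst. Math. Jussieu \textbf{16}, 501 (2017); M. Lewin, J. Math. Phys. \textbf{63}, 061101 (2022).
\bibitem{CH} A. Cohen and F. Hern\'andez, arXiv:2510.27129.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II (Wiley, 1971), Sec. XIII.1.
\bibitem{LLS} M. Lewin, E. H. Lieb and R. Seiringer, arXiv:1905.09138.
\end{thebibliography}

\end{document}
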